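\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathcal K}
\newcommand{\CC}{\mathcal C}
\newcommand{\NN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\inter}{int}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{mr}{Main Result}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{On the uniqueness of densest lattice packings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K\subset\R^d$ be a centrally symmetric convex body. Gruber showed that for $d\le 3$ a generic $K$ has only one lattice packing of maximal density, and left the higher dimensions open. We prove that uniqueness holds for $d=4$ and fails for every $d\ge 6$, where a non-empty open set of bodies has at least $2^{d-5}$ densest lattice packings. In fact, the best bound for the number of such packings of a generic body is $\exp(\Theta(d^2\log d))$. We also show that the densest lattice packings of a generic body are connected if and only if $d\le 4$. Uniqueness for $d=5$ is not decided.
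\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
Let $K\subset \R^d$ be a convex body with $K=-K$. A lattice $\Lambda$ is \emph{admissible} for $K$ if $0$ is its only point in the interior of $K$. This means that the translates $\Lambda+\frac12K$ form a packing. The packing is densest when $\det\Lambda$ takes its least possible value $\Delta(K)$, and $\Lambda$ is then called \emph{critical}. The points of $\Lambda\cap\partial K$ are the \emph{contact vectors}. The connected components of the packing correspond to the cosets of the sublattice that they generate.

A body can have many critical lattices, as the ball and the cube do. One expects a small perturbation of the body to break the tie. Say that a \emph{generic} body has a property if the bodies without it form a meager set for the Hausdorff metric. Two questions arise. Does a generic body have exactly one critical lattice? Are its densest lattice packings connected?

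Minkowski \cite{Min} described the possible contact vectors for $d\le 3$. In any dimension there are at least $d(d+1)$ of them by a theorem of Swinnerton-Dyer \cite{SD}, and for a generic body there are at most $2d^2$ by a theorem of Gruber \cite{Gr86}. In \cite{Gr11}, Gruber proves that a generic body has a unique critical lattice when $d=2,3$. For $d\ge4$ he bounds the number of critical lattices by a constant depending only on $d$; see also his survey \cite{GrS}. We write $a(d)$ for the least such constant. To our knowledge, there was no $d\ge 4$ for which it was known whether $a(d)=1$.

A tie survives every perturbation when two lattices have the same contact vectors. This happens for \emph{locally} densest packings of balls. For even $d\ge 10$, the lattice $D_d^+$ and its mirror image are both locally optimal, and the contact vectors of each are the roots of $D_d$ \cite{Cox,CS}. The difficulty is to find such a pair among the global optima, which are known for very few bodies.

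We start from bodies that tile space, so that optimality follows from a comparison of volumes. Some of their facets can be pushed inward without allowing a denser lattice, because the remaining facets already hold the lattice in place. If the vectors of the remaining facets generate a proper sublattice, the packing falls into several pieces. In a product of two tiles these pieces can slide past one another, and this produces the ties. We obtain the following.

\begin{mr}
Let $a(d)$ be the least integer such that a generic centrally symmetric convex body in $\R^d$ has at most $a(d)$ critical lattices.
\begin{enumerate}
\item If $d\le 4$, then $a(d)=1$, and the densest lattice packing of a generic body is connected.
\item If $d\ge 5$, there is a non-empty open set of bodies all of whose densest lattice packings are disconnected, and which have at least $2^{d-5}$ critical lattices. In particular, $a(d)>1$ for every $d\ge 6$.
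\item As $d\to\infty$,
\[
\bigl(\tfrac18-o(1)\bigr)d^2\log d\le \log a(d)\le \bigl(1+o(1)\bigr)d^2\log d .
\]
\end{enumerate}
\end{mr}

This answers the question of connectedness in all dimensions, and the question of uniqueness in all dimensions but one. We do not know whether $a(5)=1$. A lattice packs an arbitrary convex body $C$ exactly when it is admissible for $C-C$. Hence (2) also holds in the space of all convex bodies, symmetric or not.

Section~\ref{sec:background} collects the classical results that we use, and Section~\ref{sec:definitions} defines our bodies in terms of \emph{marked lattices}. These lattices are constructed in Section~\ref{sec:glue}. Section~\ref{sec:tilings} classifies the relevant tilings. The critical lattices of our bodies are studied in Section~\ref{sec:densest}, which gives (2) and the lower bound in (3). Section~\ref{sec:generic} proves (1) and the upper bound. Section~\ref{sec:examples} describes the two smallest examples.

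\section{Notation and background}\label{sec:background}
All lattices have full rank. Let $\K^d$ be the space of convex bodies $K=-K$ in $\R^d$ with the Hausdorff metric. It is a Baire space. The neighborhoods of a lattice $\Lambda$ consist of the lattices $A\Lambda$ with $A$ near the identity $I$. Our general references are \cite{GL,CS}.

\subsection{Critical lattices}
The three parts of the next theorem are due to Mahler, Minkowski and Swinnerton-Dyer.

\begin{thm}\textup{\cite{GL,SD}}\label{thm:classical}
Let $K\in\K^d$.
\begin{enumerate}
\item $K$ has a critical lattice. If $K_j\to K$ and $\Lambda_j$ is critical for $K_j$, then a subsequence of $\Lambda_j$ converges to a critical lattice of $K$.
\item If $\Lambda$ is admissible, then $\det\Lambda\ge\vol(\frac12K)$. Equality holds exactly when $\Lambda+\frac12K$ is a tiling.
\item A critical lattice has at least $d(d+1)/2$ pairs $\pm v$ of contact vectors.
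\end{enumerate}
\end{thm}

The contact vectors of a critical lattice span $\R^d$. Otherwise the lattice could be contracted slightly toward a hyperplane containing them.

\begin{thm}\textup{\cite{Min,Mor}}\label{thm:octahedra}
Let $u_1,\dots,u_d$ be independent vectors of a lattice $\Lambda\subset\R^d$. Suppose that the convex hull of the $\pm u_i$ contains no point of $\Lambda$ other than $0$ and the $\pm u_i$. Then for $d=2,3,4$ the $u_i$ generate a sublattice of index at most $1,2,5$, respectively.
\end{thm}

\subsection{Voronoi cells}
Let $L\subset\R^n$ be a lattice. A non-zero $s\in L$ is a \emph{Voronoi vector} if
\begin{equation}\label{eq:voronoi}
\ip{x}{s}<|x|^2\quad\text{for all $x\in L\setminus\{0,s\}$.}
\end{equation}
These vectors generate $L$, and the facets of the Voronoi cell $V$ of $L$ are the sets $V\cap(V+s)$. We write
\[
W=2V=\{x\mid \ip{x}{s}\le|s|^2\text{ for every Voronoi vector $s$}\}.
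\]
By \eqref{eq:voronoi}, a Voronoi vector satisfies all of these inequalities strictly, except for its own.

The lattice $L$ is \emph{primitive} if for every $z\in\R^n$ the points of $L$ nearest to $z$ are affinely independent. In that case any two of them differ by a Voronoi vector. It follows that $L\cap W$ consists of $0$ and the Voronoi vectors. The primitive lattices are dense in the space of all lattices \cite{Vor2}.

The root lattice $A_n$ consists of the vectors of $\Z^{n+1}$ with coordinate sum $0$, and its roots are the vectors $e_i-e_j$, $i\neq j$. The tensors $r\otimes r$, one for each pair of roots $\pm r$, form a basis of the symmetric tensors. Their sum is $(n+1)I$.

\section{Main definitions}\label{sec:definitions}
We first describe the property of a critical lattice that we are looking for.

\begin{defn}
A pair $(K,\Lambda)$, with $K\in\K^d$ and $\Lambda$ a lattice, is \emph{$(q,m)$-loose} if there are a lattice $N$ and $m$ distinct lattices $\Lambda_1=\Lambda,\Lambda_2,\dots,\Lambda_m$, each containing $N$ with index $q$, such that
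\[
K\cap(\Lambda_i\setminus N)=\emptyset\quad\text{for all $i$.}
\]
The body $K$ is \emph{$(q,m)$-loose} if $(K,\Lambda)$ is $(q,m)$-loose for every critical lattice $\Lambda$ of $K$.
\end{defn}

\begin{prop}\label{prop:loose}
The $(q,m)$-loose pairs form an open set, and so do the $(q,m)$-loose bodies. A $(q,m)$-loose body has at least $m$ critical lattices, and each of its densest lattice packings has at least $q$ components.
\end{prop}
\begin{proof}
The compact set $K$ misses the closed set $\Lambda_i\setminus N$. Hence $K'$ misses $A(\Lambda_i\setminus N)$ for $K'$ near $K$ and $A$ near $I$, and the loose pairs form an open set. By Theorem~\ref{thm:classical}(1), a limit of bodies that are not loose is therefore not loose.

Let $\Lambda$ be critical for a loose body $K$. All the $\Lambda_i$ have the same determinant and meet $K$ in the same set $K\cap N$. So they are all critical, and their contact vectors lie in $N$.
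\end{proof}

\begin{defn}\label{defn:marked}
A \emph{marked lattice of rank $n$ and index $q$} is a primitive lattice $L\subset\R^n$ together with a set $R$ of Voronoi vectors of $L$ such that
\begin{enumerate}
\item $R$ is the image of the set of roots of $A_n$ under a linear isomorphism.
\item $R$ generates a sublattice $M$ of index $q$ in $L$.
\item $I=\sum_{r\in R}c_r\,r\otimes r$ with all $c_r>0$.
\end{enumerate}
\end{defn}

By (1), no non-zero quadratic form vanishes on $R$. Thus $R$ is perfect and eutactic in the sense of Voronoi's theory \cite{Vor1}, although its elements need not be shortest vectors.

Let $(L_1,R_1)$ and $(L_2,R_2)$ be marked lattices in $E_1=\R^n$ and $E_2=\R^k$, with associated polytopes $V_i$ and $W_i$. Let $\pi_i$ be the projection of $E_1\times E_2$ to $E_i$. Choose a linear map $\ell:E_1\to E_2$ such that $\ell(r)\notin L_2$ for every $r\in R_1$. Let $2\rho$ be the least distance from one of these points $\ell(r)$ to $L_2$. Put $\varphi(y)=\kappa\max(0,|y|-\rho)$, where $\kappa>0$ is so small that $\varphi\le 1$ on $W_2$. Then $\varphi$ is convex and even, and vanishes near $0$. With $\theta=\kappa\rho\in(0,1]$ we have
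\begin{equation}\label{eq:theta}
\varphi\ge\theta\quad\text{on $\ell(r)+L_2$, for every $r\in R_1$.}
\end{equation}

\begin{defn}\label{defn:body}
For $0\le\eta\le\eps<1$, let $K_{\eps,\eta}\in\K^{n+k}$ be the set of $(x,y)\in E_1\times E_2$ such that
\begin{align*}
\ip{x}{r}&\le(1-\eta\varphi(y))|r|^2&&\text{for $r\in R_1$,}\\
\ip{x}{s}&\le(1-\eps)|s|^2&&\text{for the other Voronoi vectors $s$ of $L_1$,}\\
\ip{y}{t}&\le|t|^2&&\text{for the Voronoi vectors $t$ of $L_2$.}
\end{align*}
\end{defn}

Note that $K_{0,0}=W_1\times W_2$. The parameter $\eps$ removes the contacts that do not come from $R_1$. The parameter $\eta$ will select one of the two families of critical lattices of $W_1\times W_2$.

\section{Marked lattices via glue vectors}\label{sec:glue}
In this section we obtain marked lattices by adjoining one vector to $A_n$.

\begin{lem}\label{lem:perturb}
Suppose that $L_0$ contains $A_n$ with index $q$, and that every root of $A_n$ is a Voronoi vector of $L_0$. Then there is a marked lattice of rank $n$ and index $q$.
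\end{lem}
\begin{proof}
Choose $g$ near $I$ such that $L=gL_0$ is primitive, and let $R$ be the image of the roots. The inequality \eqref{eq:voronoi} is automatic when $|x|>|s|$, so only finitely many of these strict inequalities have to be preserved. Hence $R$ consists of Voronoi vectors of $L$. The coefficients of $I$ in the basis $\{gr\otimes gr\}$ depend continuously on $g$, so they remain positive.
\end{proof}

The lattice in (2) below is one of Coxeter's \cite{Cox}. The proof of (3) is the counting argument of the Minkowski--Hlawka theorem \cite{GL}.

\begin{prop}\label{prop:marked}
There are marked lattices
\begin{enumerate}
\item of every rank $n\ge1$ and index $1$,
\item of rank $5$ and index $2$,
\item of every large rank $n$ and index $q$, where $\log q=(\frac12+o(1))\,n\log n$.
\end{enumerate}
\end{prop}
\begin{proof}
We apply Lemma~\ref{lem:perturb}. If $r$ is a root, $x\neq r$ and $|x|\ge\sqrt2$, then $\ip{x}{r}<|x|^2$. So we can take $L_0=A_n$ for (1), and in the other cases it is enough to check \eqref{eq:voronoi} for $x\in L_0\setminus A_n$.

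For (2), adjoin $\frac12(1,1,1,-1,-1,-1)$ to $A_5$. All six coordinates of a vector $x\in L_0\setminus A_5$ lie in $\frac12+\Z$. Hence
\[
\ip{x}{e_i-e_j}\le|x_i|+|x_j|\le x_i^2+x_j^2+\tfrac12<x_i^2+x_j^2+1\le|x|^2.
\]

For (3), let $\omega_n$ be the volume of the unit ball in $\R^n$. Choose a prime $q$ with $\frac14\le 2^n\omega_nq<1$. Then $\log q=(\frac12+o(1))n\log n$. The lattice $A_n$ has determinant at least $1$ and covering radius at most $\sqrt n$. So for large $n$ the number of $z\in A_n$ with $|z|\le\sqrt2\,q$ is at most
\[
\omega_n(\sqrt2\,q+\sqrt n)^n\le\omega_n(2q)^n<q^{n-1}.
\]
The group $A_n/qA_n$ has at least $q^{n-1}$ subgroups of order $q$. Hence one of them, generated by the class of some $w\in A_n$, has no non-zero element represented by such a $z$. Put $L_0=A_n+\Z w/q$. Then $|x|>\sqrt2$ for all $x\in L_0\setminus A_n$.
\end{proof}

\section{Properties of Voronoi tilings}\label{sec:tilings}
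The first lemma uses the belts of a tile, as in the work of Venkov \cite{Ven} and McMullen \cite{McM}.

\begin{lem}\label{lem:rigid}
Let $L\subset\R^n$ be primitive. If $X+V$ is a tiling of $\R^n$, then $X$ is a coset of $L$.
\end{lem}
\begin{proof}
We may assume that $n\ge2$ and $0\in X$. It suffices to show that $X$ contains every Voronoi vector $s$, since the same then applies at every tile. Let $F=V\cap(V+s)$. Some tile $V+x\neq V$ meets $F$ in a set of dimension $n-1$. Its facet in the hyperplane of $F$ is $F'=F+x-s$.

Suppose that $x\ne s$. Then $F\not\subset F'$, so the relative interior of $F$ meets some $(n-2)$-face $G$ of $F'$ in a set of dimension $n-2$. Choose $z$ in this set so that the affine hull of every face of a tile through $z$ contains $G$. Project along $G$ to a plane, and let $Q$ be the image of $V$. Since $L$ is primitive, there are Voronoi vectors $\pm a,\pm b,\pm(a-b)$ orthogonal to $G$. Thus $Q$ is a centrally symmetric polygon with at least six sides.

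Near $z$, each tile through $z$ projects to a half-plane or to a translate of an angle of $Q$. The tile $V$ gives a half-plane and $V+x$ gives an angle. So the complementary half-plane is divided into at least two angles of $Q$, which belong to distinct vertices. The angles at opposite vertices are opposite cones, and do not fit in one half-plane. The angles at two vertices that are not opposite have sum greater than $\pi$, because $Q$ has at least six sides. This is a contradiction.
\end{proof}

\begin{lem}\label{lem:surround}
Let $L$ be primitive and let $X$ be a coset of $L$ with $0\notin X$. Then $0$ is an interior point of the convex hull of $X\cap\inter W$.
\end{lem}
\begin{proof}
The points of $X'=X\cap\inter W$ are the $x\in X$ for which $V+x$ meets the interior of $V$. These tiles cover $V$. Suppose that there is $u\ne0$ with $\ip{x}{u}\le0$ for all $x\in X'$, and let $F$ be the face of $V$ on which $\ip{\cdot}{u}$ is largest. If $z\in F$ lies in $V+x$ with $x\in X'$, then $\ip{x}{u}=0$ and $z\in F+x$. So the sets $F+x$, $x\in X'$, cover $F$.

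These sets are disjoint. Indeed, let $x_0,\dots,x_m$ be the points of $X$ nearest to a point $z$. If $z\in F+x_j$, then $u$ lies in the normal cone of $V+x_j$ at $z$, which is generated by the $x_i-x_j$. Hence $u=\sum\lambda_ix_i$, where $\sum\lambda_i=0$ and $\lambda_j$ is the only negative coefficient. The $x_i$ are affinely independent, so this determines $j$.

Since $F$ is connected, $F\subset F+x$ for one $x\in X'$. This forces $x=0$, contrary to the hypothesis.
\end{proof}

We return to the product $E_1\times E_2$. Call a lattice $\Lambda$ \emph{horizontal} if $\Lambda\cap E_1=L_1$ and $\pi_2\Lambda=L_2$. Call it \emph{vertical} if $\Lambda\cap E_2=L_2$ and $\pi_1\Lambda=L_1$. The next result is a two-factor analogue of the theorem of Haj\'os \cite{Haj} on cube tilings.

\begin{prop}\label{prop:product}
We have $\Delta(W_1\times W_2)=\det L_1\det L_2$. Every critical lattice of $W_1\times W_2$ is horizontal or vertical.
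\end{prop}
\begin{proof}
The lattice $L_1\times L_2$ tiles with $V_1\times V_2$. By Theorem~\ref{thm:classical}(2), this gives the value of $\Delta$, and shows that $\Lambda+(V_1\times V_2)$ is a tiling for every critical $\Lambda$.

For almost every $b\in E_2$, the tiles meeting $E_1\times\{b\}$ cut out a tiling of $E_1$ by translates of $V_1$. Taking $b$ in $V_2\cap(V_2+y)$ and using Lemma~\ref{lem:rigid}, we find that
\begin{equation}\label{eq:slice}
0\neq(x,y)\in\Lambda\ \text{ and }\ y\in\inter W_2\quad\Longrightarrow\quad x\in L_1\setminus\{0\}.
\end{equation}
For $t\in L_2$, let $\Lambda_t=\{x\mid(x,t)\in\Lambda\}$. By \eqref{eq:slice}, $\Lambda_0\subset L_1$.

Let $P$ be a finite union of $n$-dimensional polytopes such that $L_1+P$ is a tiling and $0\in\inter P$. By \eqref{eq:slice}, $\Lambda+((-P)\times V_2)$ is a packing. It has density $1$, so it is a tiling. Slice it by $\{a\}\times E_2$, for a generic $a$ near $0$. By Lemma~\ref{lem:rigid}, the slice is the tiling $L_2+V_2$. Letting $a\to0$, we see that
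\begin{equation}\label{eq:meets}
\Lambda_t\cap P\ne\emptyset\quad\text{for every $t\in L_2$.}
\end{equation}
In particular $\pi_2\Lambda\supset L_2$. If $\Lambda_0=L_1$, a comparison of determinants shows that $\Lambda$ is horizontal. By symmetry, $\Lambda$ is vertical if it contains $0\times L_2$.

Suppose that neither holds, so that $\Lambda_0\ne L_1$ and $0\notin\Lambda_t$ for some $t\in L_2$. Then $\Lambda_t$ is a proper subset of a coset $X$ of $L_1$. Choose $p\in X\setminus\Lambda_t$, with $p=0$ if $X=L_1$. There is a set $P$ as above with both $0$ and $p$ in its interior. To obtain it, take a fundamental parallelepiped in general position around $0$, and if necessary move a small cube inside it by a vector of $L_1$. Then $P\cap X=\{p\}$, which contradicts \eqref{eq:meets}.
\end{proof}

\section{The densest packings}\label{sec:densest}
For small $\eps$, the critical lattices of $K_{\eps,\eta}$ are close to those of Proposition~\ref{prop:product}. We first bound the determinant of such a nearby lattice, using only the facets that belong to $R_1$ and $R_2$. We then apply the bound twice, once with each factor in the role of the first.

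\subsection{Determinant lemmas}
The next lemma is a form of Voronoi's argument that a perfect eutactic form is extreme \cite{Vor1}.

\begin{lem}\label{lem:det}
Let $(L,R)$ be a marked lattice. There is $\gamma>0$ with the following property. Let $A$ be sufficiently near $I$, suppose that $\ip{Ar}{r}\ge|r|^2$ for all $r\in R$, and put
\[
\sigma(A)=\max_{r\in R}\frac{\ip{Ar}{r}}{|r|^2}-1 .
\]
Then $\det A\ge1+\gamma\,\sigma(A)$, and $\det A=1$ only if $A=I$.
\end{lem}
\begin{proof}
Write $A=I+H+J$ with $H$ symmetric and $J$ skew. No non-zero quadratic form vanishes on $R$, so $\|H\|$ is at most a constant times $\sigma(A)$. The trace of $H$ is $\sum c_r\ip{Hr}{r}$, a sum of non-negative terms, and so it is at least a positive constant times $\sigma(A)$. Hence $\det(I+H)\ge1+\gamma\sigma(A)$ when $H$ is small.

The matrix $J'=(I+H)^{-1/2}J(I+H)^{-1/2}$ is skew. So $\det(I+J')\ge1$, with equality only if $J=0$. The result follows from $\det A=\det(I+H)\det(I+J')$.
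\end{proof}

\begin{lem}\label{lem:wedge}
Let $(L,R)$ be a marked lattice. There is $\beta>0$ such that whenever $\ip{u}{w}\ge0$, some $r\in R$ satisfies $\ip{r}{u}\le-\beta|u|$ and $\ip{r}{w}\le-\beta|w|$.
\end{lem}
\begin{proof}
We may take $u$ and $w$ to be unit vectors. We have $\sum c_r\ip{r}{u}\ip{r}{w}=\ip{u}{w}\ge0$. The quadratic form $x\mapsto\ip{x}{u}\ip{x}{w}$ does not vanish on $R$, so one of the terms is positive. After replacing $r$ by $-r$ if necessary, both of its factors are negative. Compactness gives $\beta$.
\end{proof}

Let $(L',R')$ and $(L'',R'')$ be marked lattices in spaces $E'$ and $E''$, with projections $\pi'$ and $\pi''$. Let $\Lambda\subset E'\times E''$ be a lattice containing $R'\times0$. Assume that for each $t\in R''$ the fiber $\Lambda_t=\{x\mid(x,t)\in\Lambda\}$ either contains $0$ or is a coset of $L'$. Define a finite subset $T_t\subset\Lambda_t$ by
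\[
T_t=\begin{cases}\{0\}\cup R'&\text{if $0\in\Lambda_t$,}\\ \Lambda_t\cap\inter W'&\text{if $0\notin\Lambda_t$.}\end{cases}
\]

\begin{prop}\label{prop:local}
There is a constant $C$, depending on $\Lambda$, such that the following holds for all $A$ sufficiently near $I$ and all $0\le\eta\le1$. Suppose that
\begin{enumerate}
\item $\ip{\pi'A(r,0)}{r}\ge|r|^2$ for every $r\in R'$.
\item For every $t\in R''$ and $x\in T_t$, either $\ip{\pi''A(x,t)}{t}\ge|t|^2$, or else $x\in R'$ and $\ip{\pi'A(x,t)}{x}\ge(1-\eta)|x|^2$.
\end{enumerate}
Then
\begin{equation}\label{eq:local}
\det A\ge1-C\eta\|A-I\|.
\end{equation}
If moreover $\eta=0$, $\det A\le1$, and the vectors $t\in R''$ with $0\notin\Lambda_t$ span $E''$, then $\pi''A=\pi''$.
\end{prop}
\begin{proof}
Write
\[
A=\begin{pmatrix}A'&X\\Y&A''\end{pmatrix},\qquad B=A''-Y(A')^{-1}X,
\]
so that $\det A=\det A'\det B$. Put $\sigma=\sigma(A')$. By (1) and Lemma~\ref{lem:det}, $\det A'\ge1+\gamma\sigma$.

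Fix $t\in R''$. The affine space $A(E'\times\{t\})$ consists of the points $(x,y)$ with $y=Bt+Y(A')^{-1}x$. On it, $\ip{y}{t}-|t|^2$ is the affine function
\[
h(x)=h(0)+\ip{g_t}{x},\qquad h(0)=\ip{Bt}{t}-|t|^2,\quad g_t=(Y(A')^{-1})^{*}t .
\]
We bound $h(0)$ from below.

Suppose first that $0\notin\Lambda_t$. By (2), $h\ge0$ at the points $\pi'A(x,t)$ with $x\in T_t$. By Lemma~\ref{lem:surround}, their convex hull has $0$ in its interior when $A$ is near $I$. Hence
\begin{equation}\label{eq:firstcase}
h(0)\ge0,\quad\text{with equality only if $g_t=0$.}
\end{equation}

Suppose next that $0\in\Lambda_t$, and put $p=Xt$. By (2) for $x=0$, we have $h(p)\ge0$. If $h(0)<0$, it follows that $\ip{g_t}{p}>0$. Lemma~\ref{lem:wedge} then gives $r\in R'$ with $\ip{r}{g_t}\le-\beta|g_t|$ and $\ip{r}{p}\le-\beta|p|$. For $A$ near $I$,
\[
h(p+A'r)<|g_t|\bigl(|p|+|A'r-r|-\beta\bigr)<0 .
\]
So the second alternative in (2) holds for $x=r$, that is, $\ip{p+A'r}{r}\ge(1-\eta)|r|^2$. This gives $\beta|p|\le(\sigma+\eta)|r|^2$, and therefore
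\[
h(0)\ge-|g_t|\,|p|\ge-\beta^{-1}|r|^2|g_t|(\sigma+\eta).
\]

In all cases $\ip{Bt}{t}\ge(1-\delta)|t|^2$, where $\delta=C_1\|A-I\|(\sigma+\eta)$ for a constant $C_1$. Lemma~\ref{lem:det}, applied to $B/(1-\delta)$, shows that $\det B\ge(1-\delta)^{\dim E''}$. Thus for $A$ near $I$,
\[
\det A\ge(1+\gamma\sigma)(1-\delta)^{\dim E''}\ge1+\tfrac12\gamma\sigma-C\eta\|A-I\|,
\]
which proves \eqref{eq:local}.

If $\eta=0$ and $\det A\le1$, then $\sigma=\delta=0$ and $\det B=1$. Hence $B=I$ by Lemma~\ref{lem:det}. By \eqref{eq:firstcase}, $g_t=0$ whenever $0\notin\Lambda_t$. If these $t$ span $E''$, then $Y=0$ and $A''=B=I$.
\end{proof}

\subsection{Consequences}
We use the notation of Definition~\ref{defn:body}, and put $D=\det L_1\det L_2$.

\begin{lem}\label{lem:gain}
For small $\eps$ and $0\le\eta\le\eps$, we have $\Delta(K_{\eps,\eta})\le(1-\theta\eta)^nD$.
\end{lem}
\begin{proof}
We check that no non-zero point
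\[
\bigl((1-\theta\eta)x,\ \ell(x)+t\bigr),\qquad x\in L_1,\ t\in L_2,
\]
is interior to $K_{\eps,\eta}$. This is clear for $x=0$. For $x\in R_1$ it follows from \eqref{eq:theta}. For the other Voronoi vectors $x$ it follows from $\theta\eta\le\eps$. Every remaining $x\in L_1$ lies outside $W_1$, and hence outside $(1-\eps)^{-1}W_1$ once $\eps$ is small.
\end{proof}

Let $\CC$ be the set of all limits of sequences $\Lambda_j$, where $\Lambda_j$ is critical for $K_{\eps_j,\eta_j}$ and $0<\eta_j\le\eps_j\to0$. By Theorem~\ref{thm:classical}(1), $\CC$ is a compact set of critical lattices of $W_1\times W_2$. Moreover, for small $\eps$, any given neighborhood of $\CC$ contains all critical lattices of all the bodies $K_{\eps,\eta}$ with $0<\eta\le\eps$.

\begin{prop}\label{prop:vertical}
Every $\Lambda\in\CC$ is vertical, and the vectors $r\in R_1$ with $(r,0)\notin\Lambda$ span $E_1$.
\end{prop}
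\begin{proof}
Write $\Lambda_j=A_j\Lambda$ with $A_j\to I$. Suppose that $R_1\times0\subset\Lambda$. By Proposition~\ref{prop:product}, either all fibers of $\Lambda$ over $R_2$ are cosets of $L_1$, or they all contain $0$. So we are in the setting of Proposition~\ref{prop:local}, with $E'=E_1$ and $E''=E_2$.

Each non-zero point of $\Lambda_j$ fails to satisfy one of the inequalities of Definition~\ref{defn:body} strictly. Let $j$ be large. For the point $A_j(r,0)$ with $r\in R_1$, this can only be the inequality indexed by $r$. Since $\varphi$ vanishes near $0$, hypothesis (1) follows. For the point $A_j(x,t)$ with $t\in R_2$ and $x\in T_t$, it is the inequality indexed by $t$, or else $x\in R_1$ and it is the one indexed by $x$. In the second case we may assume that $\pi_2A_j(x,t)\in W_2$, where $\varphi\le1$. So hypothesis (2) holds with $\eta=\eta_j$. Now \eqref{eq:local} and Lemma~\ref{lem:gain} give
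\[
1-C\eta_j\|A_j-I\|\le\det A_j\le1-\theta\eta_j ,
\]
which is impossible for large $j$.

Thus $R_1\times0\not\subset\Lambda$. In particular $\Lambda$ is not horizontal, so it is vertical. Identify $R_1$ with the set of roots $e_a-e_b$. The roots $r$ with $(r,0)\in\Lambda$ define an equivalence relation on the $n+1$ indices, with at least two classes. The other roots are the edges of a complete multipartite graph. This graph is connected, so they span $E_1$.
\end{proof}

\begin{prop}\label{prop:limit}
Fix a sufficiently small $\eps>0$. Let $\Lambda^*$ be a limit of critical lattices of $K_{\eps,\eta_j}$, where $0<\eta_j\to0$. Then $\pi_1\Lambda^*=L_1$.
\end{prop}
\begin{proof}
Let $\Lambda\in\CC$. Since $\Lambda$ is vertical, we are in the setting of Proposition~\ref{prop:local} with the factors exchanged, $E'=E_2$ and $E''=E_1$. Suppose that $A\Lambda$ is admissible for $K_{\eps,0}$. At a point $(0,t)$ with $t\in R_2$, the only inequality of $K_{0,0}$ that is not strict is indexed by $t$. At a point $(r,y)$ with $r\in R_1$ and $y\in T_r$, the only ones are indexed by $r$ and, if $y\in R_2$, by $y$. So hypotheses (1) and (2) hold with $\eta=0$, provided that $\eps$ and $\|A-I\|$ are below a bound depending on $\Lambda$. If also $\det A\le1$, then Propositions~\ref{prop:local} and~\ref{prop:vertical} give $\pi_1A=\pi_1$, and so $\pi_1(A\Lambda)=L_1$.

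Since $\CC$ is compact, it has a compact neighborhood $\NN$ with the following property for all small $\eps$. Every lattice in $\NN$ that is admissible for $K_{\eps,0}$ and has determinant at most $D$ projects onto $L_1$. Take $\eps$ so small that $\NN$ also contains the critical lattices of $K_{\eps,\eta}$ for $0<\eta\le\eps$. Then $\Lambda^*\in\NN$. It is critical for $K_{\eps,0}$ by Theorem~\ref{thm:classical}(1), and $\det\Lambda^*\le D$ by Lemma~\ref{lem:gain}.
\end{proof}

\begin{thm}\label{thm:main}
Suppose that there is a marked lattice of rank $n$ and index $q$. Then for every $k\ge0$, the $(q,q^k)$-loose bodies form a non-empty open subset of $\K^{n+k}$.
\end{thm}
\begin{proof}
By Proposition~\ref{prop:loose}, it is enough to find one such body. Let $(L_1,R_1)$ be the given marked lattice, and let $M$ be the sublattice generated by $R_1$. Let $Q_\eps\subset E_1$ be the polytope given by the first two lines of Definition~\ref{defn:body} with $\eta=0$. For $\eps>0$,
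\begin{equation}\label{eq:outside}
Q_\eps\cap L_1\subset\{0\}\cup R_1\subset M .
\end{equation}

Let $k=0$. By Theorem~\ref{thm:classical}(2) and Lemma~\ref{lem:rigid}, $L_1$ is the only critical lattice of $Q_0=W_1$. So for small $\eps$, every critical lattice of $Q_\eps$ is $AL_1$ with $A$ near $I$. Admissibility gives $\ip{Ar}{r}\ge|r|^2$ for $r\in R_1$. Also $\det A\le1$, because $L_1$ is admissible. Hence $A=I$ by Lemma~\ref{lem:det}, and $Q_\eps$ is $(q,1)$-loose by \eqref{eq:outside}.

Let $k\ge1$, and take $(L_2,R_2)$ from Proposition~\ref{prop:marked}(1). Let $\eps$ and $\Lambda^*$ be as in Proposition~\ref{prop:limit}. Since $\pi_1\Lambda^*=L_1$, the group $\Gamma=\Lambda^*\cap E_2$ is a lattice in $E_2$. There is a homomorphism $\psi:L_1\to E_2/\Gamma$ such that
\[
\Lambda^*=\{(x,y)\mid x\in L_1,\ y\in\psi(x)\}.
\]
Exactly $q^k$ homomorphisms $\chi$ from $L_1$ to the torus $E_2/\Gamma$ vanish on $M$. Replacing $\psi$ by $\psi+\chi$ gives $q^k$ distinct lattices. Each contains $N=\Lambda^*\cap(M\times E_2)$ with index $q$. By \eqref{eq:outside}, their points outside $N$ miss $K_{\eps,0}=Q_\eps\times W_2$. So the pair $(K_{\eps,0},\Lambda^*)$ is $(q,q^k)$-loose.

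It follows that $K_{\eps,\eta}$ is $(q,q^k)$-loose for all small $\eta>0$. Otherwise Theorem~\ref{thm:classical}(1) would give a sequence of pairs that are not loose converging to such a pair $(K_{\eps,0},\Lambda^*)$, contrary to Proposition~\ref{prop:loose}.
\end{proof}

Take $n=5$, $q=2$ and $k=d-5$. Theorem~\ref{thm:main} and Proposition~\ref{prop:loose} then give part (2) of the Main Result. A non-empty open set is not meager, so $a(n+k)\ge q^k$. With $n=\lfloor d/2\rfloor$ and $q$ as in Proposition~\ref{prop:marked}(3), we obtain the lower bound in part (3).

\section{Generic bodies}\label{sec:generic}
We now show that shared contact vectors are the only source of ties for a generic body, and that they cannot cause a tie when $d\le4$. The existence of a bound depending only on $d$ in the next proposition is due to Gruber \cite{Gr11}. We include a proof because we need the size of the bound.

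\begin{prop}\label{prop:generic}
For a generic $K\in\K^d$, all critical lattices have the same contact vectors, and there are at most $2^{d^2}(d!)^d$ of them.
\end{prop}
\begin{proof}
The set of critical lattices is compact and depends upper semicontinuously on $K$, by Theorem~\ref{thm:classical}(1). By Fort's theorem \cite{Fort}, such a map is also lower semicontinuous at a generic point. A generic body is strictly convex \cite{Klee}. Let $K$ have both properties, and let $S$ be the set of contact vectors of one critical lattice $\Lambda'$.

If $u,v\in S$ and $u\neq\pm v$, then $u/2$ and $(u-v)/2$ are non-zero interior points of $K$. So
\begin{equation}\label{eq:mod2}
\text{the pairs $\pm u\in S$ give distinct non-zero classes in $\Lambda'/2\Lambda'$.}
\end{equation}
Let $\mathcal F$ be the set of critical lattices of $K$ whose contact vectors lie in $S$. Each of them contains $d$ independent vectors of $S$, which can be chosen up to sign in at most $2^{d^2}$ ways. They generate a lattice $N$ of index $m=\det N/\Delta(K)$. Their cross-polytope has volume $2^d\det N/d!$ and lies in $K$, so $m\le d!$ by Theorem~\ref{thm:classical}(2). The Hermite normal form shows that at most $m^d$ lattices contain $N$ with index $m$. Hence $|\mathcal F|\le2^{d^2}(d!)^d$.

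Choose a supporting half-space of $K$ at each point of $S$, symmetrically in the origin. Let $K_\delta$ be the intersection of $(1+\delta)K$ with these half-spaces. For small $\delta>0$ the lattice $\Lambda'$ is admissible for $K_\delta\supset K$. So every critical lattice of $K_\delta$ is critical for $K$. It belongs to $\mathcal F$, because $\partial K\cap\partial K_\delta=S$ by strict convexity. By lower semicontinuity, every critical lattice of $K$ is a limit of such lattices, and so lies in the finite set $\mathcal F$. Since $\Lambda'$ was arbitrary, all the sets of contact vectors coincide.
\end{proof}

This gives the upper bound in part (3) of the Main Result. Part (1) follows from Proposition~\ref{prop:generic} and the next theorem, whose cases $d\le3$ go back to Minkowski \cite{Min}.

\begin{thm}\label{thm:four}
Let $d\le4$ and let $K\in\K^d$ be strictly convex. Then every critical lattice $\Lambda$ of $K$ is generated by its set $S$ of contact vectors.
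\end{thm}
\begin{proof}
We may assume $d\geq 2$. Suppose that $S$ lies in a sublattice $N$ of prime index $p$. By strict convexity, Theorem~\ref{thm:octahedra} applies to any $d$ independent vectors of $S$. So either $p=2$, or $d=4$ and $p\in\{3,5\}$. Recall that $S$ has at least $d(d+1)/2$ pairs, and that \eqref{eq:mod2} holds for $\Lambda$.

If $p=2$, then $N/2\Lambda$ has only $2^{d-1}-1$ non-zero classes. This is less than $d(d+1)/2$, which contradicts \eqref{eq:mod2}.

Let $d=4$ and $p=3$. As in \eqref{eq:mod2}, the vectors of $S$ give distinct non-zero classes in $N/3\Lambda\cong\F_3^3$. So $S$ gives at least $10$ of the $13$ points of the projective plane over $\F_3$. The missing points lie on at most $12$ of the $13$ lines, so some line consists of points of $S$. Hence there are $u,v,w,w'\in S$ in four different pairs, with $w\equiv u+v$ and $w'\equiv u-v$ modulo $3\Lambda$. The lattice point $(u+v-w)/3$ is interior to $K$, so $w=u+v$. In the same way $w'=u-v$. Then $u=(w+w')/2$ is interior to $K$, a contradiction.

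Let $d=4$ and $p=5$. By Theorem~\ref{thm:octahedra}, any four independent vectors of $S$ form a basis of $N$. Fix $z\in\Lambda\setminus N$, and write $z=\frac15\sum a_iu_i$ in such a basis. Let $\|a\|$ be the distance from an integer $a$ to $5\Z$. The cosets $z+N$ and $2z+N$ miss the cross-polytope of the basis, so
\[
\sum\|a_i\|\ge6\quad\text{and}\quad\sum\|2a_i\|\ge6.
\]
But $\|a\|+\|2a\|$ is $3$ if $5\nmid a$, and $0$ otherwise. Hence, in every such basis,
\begin{equation}\label{eq:five}
5\nmid a_i\ \text{ for all $i$},\qquad\text{and}\qquad\sum\|a_i\|=6.
\end{equation}

The set $S$ gives at least $10$ of the $16$ classes of $N/2N\cong\Lambda/2\Lambda$, so its image meets each of its own translates. Hence there are $u_1,u_2,w\in S$ in three different pairs with $w\equiv u_1+u_2$ modulo $2N$. They are linearly dependent, since otherwise they would be part of a basis of $N$. Extend $u_1,u_2$ to a basis $u_1,\dots,u_4$ in $S$. Replacing $u_1$ or $u_2$ by $w$ gives another basis. So after a change of signs, $w=u_1+u_2$. In the bases $(w,u_2,u_3,u_4)$ and $(u_1,w,u_3,u_4)$, the coordinates of $5z$ are
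\[
(a_1,\ a_2-a_1,\ a_3,\ a_4)\quad\text{and}\quad(a_1-a_2,\ a_2,\ a_3,\ a_4).
\]
By \eqref{eq:five}, $\|a_2-a_1\|=\|a_2\|=\|a_1\|$. Since $5\nmid a_1a_2$, this gives $a_1\equiv2a_2$ and $a_2\equiv2a_1$ modulo $5$. Then $5\mid a_1$, a contradiction.
\end{proof}

\section{Examples}\label{sec:examples}
We describe the two smallest cases of Theorem~\ref{thm:main}. In both, $L_1$ is a primitive lattice close to
\[
A_5\cup\bigl(\tfrac12(1,1,1,-1,-1,-1)+A_5\bigr),
\]
and $R_1$ consists of the $30$ vectors that come from the roots of $A_5$.

\subsection{Dimension five}
The polytope $Q_\eps$ is obtained from $W_1$ by pushing in all facets except the $30$ that belong to $R_1$. Its only critical lattice is $L_1$. The densest lattice packing has two components, and every body in it has $30$ neighbors. This is the least number allowed by Theorem~\ref{thm:classical}(3). The $15$ pairs of contact vectors fill the $15$ non-zero classes of $M/2L_1$, so the count used for $p=2$ in Theorem~\ref{thm:four} just fails.

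Strictly convex bodies near $Q_\eps$ show that Theorem~\ref{thm:four} is false for $d=5$. On the other hand, the construction yields only one critical lattice. Neither of our arguments therefore decides whether $a(5)=1$.

\subsection{Dimension six}
Take $L_2=\Z$. Then $K_{\eps,\eta}$ is the prism $Q_\eps\times[-1,1]$ with $30$ of its sides slightly tapered toward both ends. In a densest lattice packing of this body, or of any body close to it, the translates stand in nearly vertical columns. The columns fall into two classes, corresponding to $L_1/M$, and columns of different classes do not touch. Sliding one class along the columns by half a period gives a second lattice packing of the same density.

\end{document}
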